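\documentclass[aps,twoside]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\large
Local equilibrium without particles:\\[2mm]
\emph{two baker maps suffice for a chain, and one does not}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

In \cite{Reply} M\'aty\'as, T\'el and Vollmer defend multibaker (MB)
maps against the objection of Cohen and Rondoni \cite{CohRon} that a
model without interacting particles cannot be in local thermodynamic
equilibrium (LTE). They argue that the cell averages of an advected
velocity field obey the equations of irreversible thermodynamics (IT),
viscous heating included, and that an entropy chosen as $\gamma\ln T$
has the correct balance \cite{TVM,MTV}. This leaves the statistical
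content of LTE open. The field is not shown to be locally distributed
according to a Gibbs state, and the entropy is postulated. Here we
prove LTE in the Gibbs sense for a reversible, linear, particle-free MB
dynamics, and we derive its entropy. We also find how many baker maps
this takes. On a $d$-dimensional lattice, $d+1$ bakers shared by all
cells turn a cold shear flow into a local Maxwellian state. With $d$ or
fewer, no linear, local, translation-covariant dynamics can do so.

The point of MB models is that the chaos is low-dimensional, and this
is what separates the problem from the cases already understood. Local
equilibrium has been defended for the density of independent particles
\cite{GND}, but such particles need not equilibrate their energy
\cite{Dhar}. Proofs of thermal LTE \cite{KMP,LNY}, and of the
conversion of mechanical energy into heat \cite{KOS}, use independent
noise throughout space and time. The deterministic derivations of
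energy diffusion in \cite{BK,CLO} use a chaotic map at every site. The
closest of them, by Canestrari, Liverani and Olla \cite{CLO}, gives the
heat equation for the mean energy of a Newtonian chain of $N$ sites
whose maps are accelerated by a factor $N^\alpha$, $\alpha>6$. Our
dynamics is a map and is not Newtonian. On the other hand, it needs no
acceleration, its number of chaotic variables is independent of the
system size, and we identify the whole local distribution. We know of
no earlier proof of thermal LTE under these conditions. The argument
runs as follows:

\begin{itemize}
\item %
The maps of \cite{TVM,MTV} only rearrange the fine-grained velocities.
In a steady shear flow every value is therefore one of the two wall
velocities. We add one linear operation, a reflection about the local
mean.

Each cell $m\in\Z^d$ has $b=2d+1$ strips, labelled by
$i\in\{-d,\dots,d\}=\Z_b$. Their displacements $c_i$ are $c_0=0$ and
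$c_{\pm k}=\pm\mathbf e_k$. The strips carry a real field
$v(m,t)\in\R^b$, the velocity normal to the lattice. Let $\Pi$ replace
all components of a vector by their mean, let $\Gamma$ shift them
cyclically, and put
\[
F=2\Pi-1,\qquad R=F\Gamma .
\]
The matrix $R$ is orthogonal, fixes $\mathbf 1=(1,\dots,1)$, and has
order $2b$. For $d=1$ it is a rotation by $60^\circ$ about $\mathbf 1$.
Random rotations about this axis are a known way to conserve momentum
and energy \cite{GK,BBO}.

A bar will denote the average over $n\in\Z_{2b}$. Since $b$ is odd, the
two factors of $R^n=F^n\Gamma^n$ are averaged independently. Since $F$
commutes with circulant matrices, we have for every matrix $A$ and
vector $g$
\begin{equation}
\overline{R^n}=\Pi,\qquad
\overline{R^nAR^{-n}}=\overline{\Gamma^nA\Gamma^{-n}},\qquad
\overline{(R^ng)_i^2}=|g|^2/b .
\label{eq:avg}
\end{equation}
Moreover $g$ and $Fg$ are never both nonzero multiples of coordinate
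vectors. By compactness there is a $\kappa\in(0,1/2]$, depending only
on $d$, with
\begin{equation}
\sum_i\overline{(R^ng)_i^4}\le(1-\kappa)|g|^4 .
\label{eq:split}
\end{equation}

Take $d+1$ baker maps $B_0,\dots,B_d$ of base $2b$, each acting on its
own unit square. A point $\omega$ of the product of the squares has
digits $\omega^k_j\in\Z_{2b}$, $j\in\Z$, and $B_k$ replaces
$\omega^k_j$ by $\omega^k_{j+1}$. Under Lebesgue measure the digits are
independent and uniform. For $z=(m,t)$ set
\[
\ell_0(z)=t,\qquad \ell_k(z)=2t+m_k\quad(1\le k\le d),\qquad
B^z=\prod_{k=0}^dB_k^{\ell_k(z)},\qquad
\xi(z)=\sum_{k=0}^d\omega^k_{\ell_k(z)} \bmod 2b .
\]
Writing $z^i=(m-c_i,t-1)$, the dynamics is
\begin{equation}
v(z)=R^{\xi(z)}\big(v_i(z^i)\big)_{i\in\Z_b}.
\label{eq:dyn}
\end{equation}
It is deterministic, local and linear. It conserves the momentum
$\sum v_i$, the energy $\frac12\sum v_i^2$ and phase-space volume. In
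the MB picture one regards $v_i(z)$ as a function of $B^z\omega$. This
function is advected by the map
$(m,i,\omega)\mapsto(m+c_i,i,B^{(c_i,1)}\omega)$ and then rotated.
Coarse graining is the Lebesgue average over $\omega$.

The dynamics is reversible. One step maps $(\omega,v)$ to
$(\beta\omega,\mathcal R_{\beta\omega}\mathcal Sv)$, where
$\beta=B^{(0,1)}$, $\mathcal S$ displaces the strips, and
$\mathcal R_\omega$ applies the rotations $R^{\xi(m,0)}$. Let
$\mathcal I$ invert $m$, and let $\check\omega^k_j=-\omega^k_{-j}$.
Then $\mathcal{ISI}=\mathcal S^{-1}$ and
$\mathcal R_{\check\omega}=\mathcal I\mathcal R_\omega^{-1}\mathcal I$.
Hence the involution
$(\omega,v)\mapsto(\check\omega,\mathcal I\mathcal R_\omega^{-1}v)$
conjugates the step to its inverse.

The driving map $\beta$ has Kolmogorov--Sinai entropy $b\ln2b$ for the
\emph{entire} lattice. The $N^{d+2}$ rotations of a diffusive
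space-time region use only $O(N^2)$ digits, so they are far from
independent. For instance, when $d=1$ the difference
$\xi(m,t)-\xi(m-2,t+1)$ is the same in all cells.

\item %
The transport equations of \cite{MTV} are unaffected by the reflection.
We impose (\ref{eq:dyn}) on a set $\Omega$ of active points, and
prescribe the field on its boundary as
\begin{equation}
v_i(z)=u_z+\sqrt{T_z}\,w_i(z),\qquad z\notin\Omega .
\label{eq:data}
\end{equation}
The $w_i(z)$ are independent of each other and of $\omega$, and have a
common law with mean $0$, variance $1$ and finite third absolute
moment. The average over $\omega$ and $w$ is written $\E$. For
\emph{cold} data, $T_z=0$ on the boundary, there is no $w$ and the
field is a function of $\omega$ alone.

For $z\in\Omega$ the digit $\omega^0_t$ occurs in $\xi(z)$ and in
nothing earlier. Thus $\xi(z)$ is uniform and independent of the
incoming values. Since $R^{b+1}=\Gamma$, the law of $v_i(z)$ does not
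depend on $i$. By (\ref{eq:avg}) its mean $u_z$ and variance $T_z$ obey
\begin{equation}
u_z=\frac1b\sum_iu_{z^i},\qquad T_z=\frac1b\sum_iT_{z^i}+Q_z,\qquad
Q_z=\frac{|\delta(z)|^2}b,\qquad \delta_i(z)=u_{z^i}-u_z .
\label{eq:discrete}
\end{equation}
For $d=1$ these are Eqs.~(14) and (20) of \cite{MTV} with hopping
probability $1/3$. In the variables $x=m/N$, $\tau=t/N^2$ their
macroscopic form is
\begin{equation}
\partial_\tau u=\nu\nabla^2u,\qquad
\partial_\tau T=\nu\nabla^2T+2\nu|\nabla u|^2,\qquad \nu=1/b .
\label{eq:pde}
\end{equation}
We consider two flows.

\emph{Free flow.} Here $\Omega=\{t\ge1\}$. The initial values of $u_z$
and $T_z$ are $u_0(m/N)$ and $T_0(m/N)\ge0$, where $u_0$ and $T_0$ are
bounded together with all their derivatives. Averaging does not
increase the supremum norm, so Taylor expansion gives $u_z=u+O(N^{-2})$
for bounded $\tau$. It follows that
$Q_z=2\nu N^{-2}|\nabla u|^2+O(N^{-3})$, and then $T_z=T+O(N^{-1})$. By
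Duhamel's formula $T>0$ for all $\tau>0$, unless $u_0$ is constant and
$T_0=0$.

\emph{Couette flow.} Here $\Omega=\{0<m_1<N,\ t\ge1\}$, the walls have
parameters $U_\pm$ and $T_\pm\ge0$, and $w$ is Gaussian. The profiles
\[
u=U_-+(U_+-U_-)x_1,\qquad
T=T_-+(T_+-T_-)x_1+(U_+-U_-)^2x_1(1-x_1)
\]
solve (\ref{eq:discrete}) exactly, and we use them as initial data. The
mean square difference of two solutions with the same $\omega$ and wall
values obeys the first equation of (\ref{eq:discrete}) with zero
boundary values, so it decays exponentially. As the initial time
recedes to $-\infty$, the field therefore converges in mean square to a
steady state that does not depend on the initial data. Bounds uniform
in $t$ pass to this state.

In both flows $T_z$ is bounded and, for $z\in\Omega$,
\begin{equation}
|u_{z^i}-u_z|+|T_{z^i}-T_z|\le C/N .
\label{eq:lip}
\end{equation}
For the free flow this holds on bounded intervals of $\tau$.

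\item %
In \cite{Reply} LTE means that an equation of state holds for the cell
averages. We ask for more: the field in any finite window must have the
product Maxwellian distribution, independently of the bakers. For a
finitely supported $\theta:\Z^d\to\R^b$ and a bounded function $\Phi$,
put
\[
\Delta(z)=\E\Big[\Phi(B^z\omega)\,
 e^{\ii\sum_n\theta(n)\cdot v(m+n,t)}\Big]
-\E[\Phi]\;e^{\ii u\sum_n\theta(n)\cdot\mathbf 1-T\|\theta\|^2/2},
\]
where $\|\cdot\|$ is the $\ell^2$ norm. We say that \emph{LTE holds}
with parameters $u,T$ along a sequence of points if $\Delta\to0$ for
all $\theta$ and all bounded measurable $\Phi$.

\medskip
\textbf{Theorem 1.} \emph{Fix $\theta$, a function $\Phi$ of finitely
many digits, and $0<\tau_0<\tau_1$. Let $u,T$ be the solution of
(\ref{eq:pde}) at $(m/N,t/N^2)$. Then
\[
|\Delta(z)|\le CN^{-1/4}.
\]
For the free flow this holds uniformly in $m$ and in
$\tau_0\le t/N^2\le\tau_1$. For the Couette flow, including its steady
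state, it holds uniformly over all windows inside the channel.}
\medskip

Functions of finitely many digits are dense in $L^1$, so LTE follows.
Cold data are allowed, and then the whole Maxwellian is created by
viscous heating.

We use a dual evolution, as in \cite{KMP}, to write the field as a sum
of martingale differences. Such sums can have non-Gaussian limits when
they are built from a few independent sequences \cite{WW,GLV}, so the
main task is to show that the quadratic variation is almost constant.
The proof has six steps. Replacing $\omega$ by $B^z\omega$, we move the
observation point to the origin. Its past is then $t\le0$. Constants
may depend on $d$, $\theta\ne0$, $\Phi$, $\tau_0$, $\tau_1$ and the
data.

\medskip
(a) \emph{The dual field.} Start from $g(m,0)=\theta(m)$ and go
backwards in time by
\[
\hat g(z)=1_\Omega(z)R^{-\xi(z)}g(z),\qquad g_i(z^i)=\hat g_i(z).
\]
Put $e(z)=|g(z)|^2$, and write $g_t$ for the field at time $t$. It has
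finite support, and $\|g_t\|\le\|\theta\|$. For $z\in\Omega$ the
fluctuation $\tilde v=v-u_z\mathbf 1$ satisfies
$\tilde v(z)=R^{\xi(z)}[(\tilde v_i(z^i))_i+\delta(z)]$. Taking the
scalar product with $g(z)$ and summing over $z$ gives
\begin{equation}
X:=\sum_m\theta(m)\cdot\tilde v(m,0)
=\sum_{z\in\Omega}D(z)+\sum_{z\notin\Omega}\sqrt{T_z}\,g(z)\cdot w(z),
\qquad D(z)=\hat g(z)\cdot\delta(z).
\label{eq:dual}
\end{equation}
Define
\[
V=\sum_m|\theta(m)|^2T_{(m,0)},\qquad W=\sum_{z\notin\Omega}T_ze(z).
\]
Then $W-V$ is the telescoping sum of
$\sum_i\hat g_i(z)^2(T_{z^i}-T_z)$ over $\Omega$. By
(\ref{eq:discrete}),
\begin{equation}
W-V=\sum_{z\in\Omega}\big[Y(z)-e(z)Q_z\big],\qquad
Y(z)=\sum_i\Big(\hat g_i(z)^2-\frac{e(z)}b\Big)(T_{z^i}-T_z).
\label{eq:tele}
\end{equation}

\medskip
(b) \emph{Any two cells see independent rotations.} The vector $g(z)$
depends only on the $\xi(m',t')$ with $t'>t$ and
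$|m'-m|_\infty\le t'-t$. At all such points $\ell_k>\ell_k(z)$ for
every $k$; this is the reason for the factor $2$ in $\ell_k$. We call
the digits $\omega^k_{\ell_k(z)}$ the \emph{fresh} digits of $z$. None
of them occurs in $g(z)$.

Let $z\ne z'$ have the same time $t$, labelled so that $m_k<m'_k$ for
some $k$. Neither $\omega^k_{\ell_k(z)}$ nor $\omega^0_t$ occurs in
$g(z)$ or $g(z')$. With all other digits fixed, these two are mapped
bijectively to $(\xi(z),\xi(z'))$. Hence $\xi(z)$ and $\xi(z')$ are
independent and uniform, given $g(z)$, $g(z')$ and any digits that are
fresh for neither point.

By (\ref{eq:avg}) and $\Pi\delta=0$, both $D(z)$ and $Y(z)$ average to
zero over each single fresh digit of $z$. They involve no digit
$\omega^k_j$ with $j<\ell_k(z)$. Distinct points differ in some
$\ell_k$, so the $D(z)$ are mutually orthogonal in $L^2$, and so are
the $Y(z)$.

\medskip
(c) \emph{The dual energy spreads out.} We compare with two independent
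walks, as is customary for random averages \cite{FF}.

\medskip
\textbf{Lemma.} \emph{Let $\mu_s$ be positive measures on
$\Z^d\times\Z^d$ such that $\mu_0$ has mass at most $1$ and
$\mu_{s+1}\le\mu_sP_s$, with Markov kernels $P_s$. Suppose that off the
diagonal $P_s$ moves the two points by independent steps, uniform on
$\{c_i\}$. Suppose that from the diagonal it stays on the diagonal with
probability at most $1-\kappa$. Then the mass $p_s$ of the diagonal is
at most $C(s+1)^{-1/2}$.}
\medskip

To prove this, let $h_n(m,m')$ be the probability that independent
walks from $m$ and $m'$ coincide at step $n$, and let $q_n=h_n(m,m)$.
The $q_n$ decrease from $q_0=1$, $q_1=1/b$, and
$h_n\le q_n\le C(n+1)^{-1/2}$. Off the diagonal $P_sh_n=h_{n+1}$. On it
$P_sh_n\le h_{n+1}+k_n$, where $k_0=q_0-q_1-\kappa\ge0$ and
$k_n=q_n-q_{n+1}$ for $n\ge1$. Iterating from $p_s=\mu_s(h_0)$ gives
\[
p_s\le q_s+\sum_{n=0}^{s-1}k_np_{s-1-n},\qquad\sum_nk_n=1-\kappa .
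\]
Choose $a\in(0,1)$ with $\rho=(1-\kappa)(1-a)^{-1/2}<1$. The terms with
$n\ge as$ sum to at most $q_{\lceil as\rceil}$. If
$p_r\le A(r+1)^{-1/2}$ for all $r<s$, we get
$p_s\le(C+\rho A)s^{-1/2}$. For large $A$ and $s$ this is at most
$A(s+1)^{-1/2}$. Small $s$ are covered by enlarging $A$, which proves
the lemma.

By (b), (\ref{eq:avg}) and (\ref{eq:split}), the lemma applies to
$\mu_s(m,m')=\|\theta\|^{-4}\E[e(m,-s)e(m',-s)]$. Thus
\begin{equation}
\sum_m\E\,e(m,-s)^2\le C(s+1)^{-1/2}.
\label{eq:ipr}
\end{equation}

\medskip
(d) \emph{Truncation.} Put
\[
L=\lceil N^{4/3}\rceil,\qquad\Theta=\lceil N^{25/12}\rceil,\qquad
\mathcal B=\{z\in\Omega:\ -\Theta<t\le0,\ |m|_\infty\le L\}.
\]
The mean energy $\E\,e$ evolves as the random walk with steps $c_i$,
killed outside $\Omega$. In both flows this walk survives $s$ steps
with probability at most $Ce^{-cs/N^2}$. At any step $s\le\Theta$ it is
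farther than $L$ with probability at most $Ce^{-cL^2/\Theta}$. Hence
$\sum_{\Omega\setminus\mathcal B}\E\,e(z)$ is smaller than any power of
$1/N$. By (\ref{eq:lip}) and the orthogonality of the $D(z)$, the same
is true of the contributions of $\Omega\setminus\mathcal B$ to
(\ref{eq:dual}) and (\ref{eq:tele}), in $L^1$. Inside $\mathcal B$,
orthogonality and (\ref{eq:ipr}) give
\begin{equation}
\E\Big|\sum_{\mathcal B}Y(z)\Big|^2\le CN^{-2}\Theta^{1/2}
\le CN^{-23/24}.
\label{eq:Y}
\end{equation}
With sums over those $m$ for which $z=(m,t)\in\mathcal B$, define
\[
M_t=\sum_mD(z),\qquad Z_t=M_t^2-\sum_me(z)Q_z .
\]
We claim that
\begin{equation}
\E M_t^4\le CN^{-4},\qquad\text{and hence}\qquad\E Z_t^2\le CN^{-4}.
\label{eq:four}
\end{equation}
Group the terms of $M_t$ by $m_k$. By (b), the groups are martingale
differences when the digits of the $k$th baker are revealed in
decreasing order. This stays true if the terms are multiplied by
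deterministic signs. Burkholder's inequality \cite{Bur} says that
changing the signs of martingale differences changes the $L^4$ norm of
their sum by at most a universal factor. Applied for $k=1,\dots,d$, it
gives
\[
\E M_t^4\le C\,\E\Big(\sum_m\epsilon^1_{m_1}\cdots\epsilon^d_{m_d}
D(m,t)\Big)^4
\]
for all signs $\epsilon^k_j$. Average over the signs and use
Khintchine's inequality in each index. The right side becomes at most
$C\,\E(\sum_mD^2)^2$. Since $\sum_mD^2\le CN^{-2}\|g_t\|^2$, the claim
follows.

\medskip
(e) \emph{The quadratic variation.} We show that
\begin{equation}
\E\Big|\sum_tZ_t\Big|\le CN^{-1/4}.
\label{eq:Z}
\end{equation}
Let $\mathcal H_t$ be generated by the $\omega^0_j$ with $j\ge t$ and
the $\omega^k_j$ with $k\ge1$, $j\ge2t$. These $\sigma$-algebras
decrease with $t$, and $Z_t$ is $\mathcal H_{t-L}$-measurable. The
variables $Z_t'=Z_t-\E[Z_t|\mathcal H_{t+3L}]$ are therefore orthogonal
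at time distances of $4L$ or more. By (\ref{eq:four}),
\[
\E\Big|\sum_tZ'_t\Big|^2\le CL\Theta N^{-4}\le CN^{-7/12}.
\]
It remains to bound the conditional means. The times $t>-L$ contribute
at most $CLN^{-2}$, so let $t\le-L$. All points used below have times
in $[t,t+L]$ and $|m|_\infty\le2L$. Their fresh digits are not among
those generating $\mathcal H=\mathcal H_{t+3L}$, so (b) applies
conditionally on $\mathcal H$.

Write $y=(m,i)$ for a strip. Averaging over the rotations at time $t$
removes the products $D(z)D(z')$ with $z\neq z'$, and leaves
\[
\E[Z_t|\mathcal H]=\E[g_t\cdot Kg_t\,|\mathcal H].
\]
The matrix $K$ is deterministic, symmetric and block diagonal. Its
block in a cell of $\mathcal B$ is
$\overline{\Gamma^n\delta\delta^{\top}\Gamma^{-n}}-Q_z$, and its other
blocks vanish. Its entries are $O(N^{-2})$, and by (\ref{eq:discrete})
\emph{its diagonal is zero}.

By (b) and (\ref{eq:avg}), the second moments of $g$ evolve as in the
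following auxiliary process. At each backward step, shift the strips of
every cell cyclically by an independent uniform amount, and then move
$(m,i)$ to $(m-c_i,i)$. Strips in inactive cells are killed. Let $\phi$
be the random injection obtained from the $L$ steps from time $t+L$ to
time $t$, and let $\mathsf E$ be its expectation. Then
\[
\E[Z_t|\mathcal H]=\E[g_{t+L}\cdot\tilde Kg_{t+L}\,|\mathcal H],\qquad
\tilde K(y,y')=\mathsf E\,K(\phi y,\phi y'),
\]
where killed pairs contribute zero. Since $\phi$ is injective,
$\sum_{y'}|\tilde K(y,y')|\le CN^{-2}$. Also $\tilde K(y,y)=0$.

Two distinct strips in one cell always move to different cells, while
strips in different cells move independently. The lemma therefore
applies to the cells of a pair $y\ne y'$, and gives
$|\tilde K(y,y')|\le CN^{-2}L^{-1/2}$. Consequently all entries of
$\tilde K^2$ are at most $CN^{-4}L^{-1/2}$ in modulus. The same
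representation of the second moments, started at time $0$, shows that
\[
\sum_{y,y'}\big|\E\,g_{t+L}(y)g_{t+L}(y')\big|
\le\Big(\sum_y|\theta(y)|\Big)^2 .
\]
Combining the last two bounds,
\[
\E\big|\E[Z_t|\mathcal H]\big|
\le\|\theta\|\big(\E\,g_{t+L}\cdot\tilde K^2g_{t+L}\big)^{1/2}
\le CN^{-2}L^{-1/4}.
\]
The sum over the $\Theta$ times is $O(N^{-1/4})$, which proves
(\ref{eq:Z}). Together with (\ref{eq:tele}), (\ref{eq:Y}) and
(\ref{eq:four}) this yields
\begin{equation}
\E\,\mathcal E\le CN^{-1/4},\qquad
\mathcal E=\Big|\sum_tM_t^2+W-V\Big|+\sum_t|M_t|^3 .
\label{eq:E}
\end{equation}

\medskip
(f) \emph{The Maxwellian.} For fixed $\omega$, the last sum in
(\ref{eq:dual}) has characteristic function $e^{-W/2}$ if $w$ is
Gaussian. Otherwise we are in the free flow, and the error is at most
\[
C\sum_{z\notin\Omega}e(z)^{3/2}
\le C\Big(\sum_{z\notin\Omega}e(z)^2\Big)^{1/2}.
\]
These points lie at depth $s\ge\tau_0N^2$, so by (\ref{eq:ipr}) the
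mean error is $O(N^{-1/2})$. With $M=\sum_tM_t$ we obtain
\[
\E[\Phi e^{\ii X}]=\E[\Phi e^{\ii M-W/2}]+O(N^{-1/2}).
\]

We finish with McLeish's product \cite{McL}. Let $\mathcal F_t$ be
generated by the $\omega^0_j$ with $j\ge t$ and all digits of the other
bakers. Then $M_t$ is $\mathcal F_t$-measurable and
$\E[M_t|\mathcal F_{t+1}]=0$. The same holds for
$M'_t=M_t\,1\{\sum_{t'>t}M_{t'}^2\le V+1\}$. The product
$\mathcal P=\prod_t(1+\ii M'_t)$ satisfies
\[
|\mathcal P|\le e^{(V+1)/2}\big(1+\max_t|M_t|\big)
\le C(1+\mathcal E^{1/3}).
\]
If $\mathcal E\le1/8$, then $M'_t=M_t$ for all $t$, because $W\ge0$. In
that case the expansion $\ln(1+\ii a)=\ii a+a^2/2+O(|a|^3)$ gives
\[
\big|e^{\ii M-W/2}-e^{-V/2}\mathcal P\big|\le C\mathcal E .
\]
If $\mathcal E>1/8$, this inequality follows from the bound on
$|\mathcal P|$.

The function $\Phi$ is $\mathcal F_{-r}$-measurable for a fixed $r$.
The factors of $\mathcal P$ with $t<-r$ therefore drop out of
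$\E[\Phi\mathcal P]$, and each of the remaining ones is $1+O(1/N)$. By
(\ref{eq:E}),
\[
\E[\Phi e^{\ii X}]=\E[\Phi]\,e^{-V/2}+O(N^{-1/4}).
\]
In the window, $u_z$ and $T_z$ differ from $u$ and $T$ by $O(1/N)$.
This proves Theorem~1.

\item %
The Maxwellian is also visible in a single configuration. Let $f$ be a
continuous function of the field in a fixed window, of at most
quadratic growth. Average its translates over a cube of side $l_N$ in
the bulk, where $1\ll l_N\ll N$. Then the difference between this
average and the local Maxwellian mean of $f$ tends to zero in $L^1$,
and hence in probability.

Indeed, Theorem~1 and the convergence of the second moments make the
$v_i^2$ uniformly integrable. Tile the cube by cubes of a fixed side
$l$. On each tile, Theorem~1 replaces the field by independent
Gaussians as $N\to\infty$, uniformly in the tile. Their law of large
numbers gives the claim as $l\to\infty$. In particular, (\ref{eq:pde})
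describes the momentum and energy of typical configurations, and not
only their means.

\item %
Both sides of the dispute agree that the entropy $\gamma\ln T$ is not
an obvious choice for an MB map \cite{Reply}. It can now be derived.
For a resolution $\eta>0$, let $S_\eta(z)$ be the Shannon entropy of
$\lfloor v_i(z)/\eta\rfloor$, plus $\ln\eta$. It does not depend on
$i$. Displacing the strips only transports their entropies. The
production per strip is the change during the rotation,
\[
\sigma_\eta(z)=S_\eta(z)-\frac1b\sum_iS_\eta(z^i).
\]

\medskip
\textbf{Theorem 2.} \emph{In the interior of either flow, where
$\tau>0$ and $T>0$,
\[
\lim_{\eta\to0}\lim_{N\to\infty}S_\eta=\tfrac12\ln(2\pi eT)
\]
locally uniformly. For every smooth $\varphi$ with compact support in
this region,
\[
\lim_{\eta\to0}\lim_{N\to\infty}N^{-d}\sum_z
\varphi\Big(\frac mN,\frac t{N^2}\Big)\sigma_\eta(z)
=\int\!\!\int\varphi\,
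\Big[\frac\nu2\frac{|\nabla T|^2}{T^2}+\frac\nu T|\nabla u|^2\Big]
\,dx\,d\tau .
\]
For the free flow with Gaussian $w$ and $\inf T_0>0$, the same holds
for the differential entropy, with no limit in $\eta$.}
\medskip

By Theorem~1, the probability of each bin converges to its Gaussian
value. The second moments are bounded, so the inequality
$-p\ln p\le|j|p+e^{-|j|}$, applied to the $j$th bin, controls the tails
uniformly. Thus $S_\eta$ converges locally uniformly to the binned
Gaussian entropy, which tends to $\frac12\ln(2\pi eT)$ as $\eta\to0$.

In the last case of the theorem, $v_i(z)$ is Gaussian for fixed
$\omega$, with variance at least $\inf T_0$, by (\ref{eq:dual}). Its
characteristic function is then dominated by a fixed Gaussian. The
densities are bounded and converge uniformly, and the same tail
inequality gives convergence of the differential entropy.

Summation by parts turns the sum in the theorem into
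\[
N^{-d-2}\sum_zS_\eta(z)
\big[-\partial_\tau\varphi-\nu\nabla^2\varphi+O(1/N)\big].
\]
Its limit is the integral of
$\varphi\,(\partial_\tau-\nu\nabla^2)\frac12\ln T$, and (\ref{eq:pde})
gives the stated form. This proves Theorem~2. We recover the entropy
and the entropy production of \cite{Reply} at unit density, with
$\gamma=1/2$ and heat conductivity $\lambda=\nu\gamma$. Both are now
computed from the distribution of the field.

\item %
Cohen and Rondoni are nevertheless right that planar MB maps lack LTE,
if it is understood in the Gibbs sense. The obstruction is a symmetry.

Let $z\mapsto B^z$ be any measure-preserving action of $\Z^{d+1}$ on a
probability space. Consider a field with any finite number of
components, evolving by
\begin{equation}
v(m,t)=\sum_{|n|\le n_*}A_n(B^{(m,t)}\omega)\,v(m+n,t-1),
\label{eq:general}
\end{equation}
with measurable matrices $A_n$. Assume that each step preserves the
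energy and fixes the uniform field $\mathbf 1$. Our dynamics
(\ref{eq:dyn}) has this form. So has the advection of the velocity in
\cite{TVM,MTV}, where $B^{(m,t)}$ is the $t$th power of a single baker
map.

\medskip
\textbf{Theorem 3.} \emph{Suppose that all $B^z$ lie in a group
generated by at most $d$ commuting maps. Start from
$v(m,0)=u_0(m/N)\mathbf 1$, with $u_0$ Lipschitz and of compact
support, and take any times $t_N\ge0$. Then for almost every $x$, LTE
with a positive temperature fails along $(\lfloor Nx\rfloor,t_N)$.}
\medskip

The group has rank at most $d$, so $B^\zeta$ is the identity for some
$\zeta=(n_0,s_0)\ne0$ with $s_0\ge0$. Hence $v(z+\zeta)$ solves
(\ref{eq:general}), and so does $\psi(z)=v(z+\zeta)-v(z)$. Iterating
(\ref{eq:general}) $s_0$ times gives a finite sum
\[
\psi(m,t)=\sum_nJ_n(B^{(m,t)}\omega)\,v(m+n,t),\qquad
\sum_nJ_n\mathbf 1=0,
\]
with bounded matrices $J_n$ that do not depend on $N$. At $t=0$ the
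field $\psi$ is therefore $O(1/N)$, and it is supported on $O(N^d)$
cells. Conservation of its energy gives
\[
N^{-d}\sum_m|\psi(m,t)|^2\le CN^{-2}\qquad\text{for all }t .
\]
By Fatou's lemma, $\liminf_N\E|\psi(\lfloor Nx\rfloor,t_N)|^2=0$ for
almost every $x$.

Suppose that LTE holds at such an $x$ with $T>0$. Then $\psi$ converges
in law to a variable with mean square
$T\sum_n\E\,\mathrm{tr}(J_n^{\top}J_n)$. This must vanish, so all $J_n$
vanish almost surely. That is impossible for $s_0=0$, where $\psi$ is a
spatial difference. For $s_0>0$ it means $v(z+\zeta)=v(z)$, so the
field at time $t_N$ is a translate of the field at a time less than
$s_0$. Its values in neighbouring cells then differ by $O(1/N)$, which
contradicts LTE with $T>0$. This proves Theorem~3.

For smooth $u_0\ne0$ of compact support, Theorem~1 gives LTE with $T>0$
from the same initial state, at every $x$ and every $\tau>0$. In the
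class (\ref{eq:general}), the least number of commuting maps that can
create LTE from a cold shear flow is thus \emph{exactly $d+1$}. For a
chain it is two.
\end{itemize}

Finally, we state the limits of these results. The bakers drive the
field and feel no reaction from it, and time reversal includes a
spatial inversion. As in \cite{MTV}, the density is constant and the
viscosity equals the heat diffusivity. The exponent $1/4$ is not
claimed to be optimal, and Theorem~3 does not cover nonlinear or
spatially inhomogeneous rules. Within this setting the dispute has a
definite answer: LTE requires no particles, but it does require one
more baker map than the planar models contain.

\end{document}
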